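# Subquadratic stabilization of the Foulkes–Howe map in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coordinate ring of the Chow variety of products of $d$ linear forms in $n+1$ variables agrees with its normalization from some degree $m_0(d,n)$ on. The best previous upper bound was quadratic in $d$. We prove that $m_0(d,n)\le 100\,n\,d^{2-1/n}$ for $n\ge3$, and that $m_0(d,2)=O(d^{3/2}\sqrt{\log d})$. This gives new cases of Foulkes' conjecture and a subquadratic bound for the regularity of the Chow variety. We also determine the regularity of the modules of covariants studied by Raicu, Sam and Weyman.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n+1\ge 2$. Put
$$R=\operatorname{Sym}(\operatorname{Sym}^dV),\qquad A=\bigoplus_{m\ge0}(\operatorname{Sym}^mV)^{\otimes d},\qquad B=A^{\mathfrak S_d}.$$
The subalgebra $S\subseteq B$ generated by $B_1$ is the coordinate ring of the variety $Y_{d,n}$ of products of $d$ linear forms. Its component $S_m$ is the image of the *Foulkes–Howe map*
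$$\operatorname{Sym}^m(\operatorname{Sym}^dV)\longrightarrow \operatorname{Sym}^d(\operatorname{Sym}^mV)=B_m .$$
Everything is defined over $\mathbf Q$, so our results hold over any field of characteristic zero.

Raicu, Sam and Weyman [RSW, §2] prove that $B$ is the normalization of $S$. They raise the problem of determining $m_0(d,n)$, the least nonnegative integer such that $S_m=B_m$ for all $m\ge m_0(d,n)$. They also prove [RSW, §3] that $\operatorname{reg}A=(d-1)n$ as an $R$-module. Hence the modules of covariants $M_\lambda=\bigoplus_m\mathbf S_\lambda(\operatorname{Sym}^mV)$, for $\lambda\vdash d$, have regularity at most $(d-1)n$.

### Previous results

* Hermite reciprocity gives $m_0(d,1)=0$. For $n\ge2$ and $d\ge3$, Brill's equations give $m_0(d,n)\ge d$.
* Brion proved that $m_0(d,n)$ is finite [B1] and gave an explicit bound [B2], of order $d^{n+2}$ for fixed $n$. See [La, §7].
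* McKay's propagation theorem [M, I], with the computations of [MN, CIM], gives $m_0(4,n)\le4$ and $m_0(5,n)\le6$.
* The best general bound I know is $m_0(d,n)\le d(d-1)$, from a 2026 preprint of OpenAI [O]. I quote that preprint from memory, and no proof below depends on it.

I know of no earlier subquadratic bound for any $n\ge2$.

### New results

**Theorem 1.** *Let $d\ge2$.*

**(a)** *We have*
$$m_0(d,2)\le 60\,d^{3/2}\sqrt{\log_2(4d)},\qquad m_0(d,n)\le 100\,n\,d^{\,2-1/n}\quad(n\ge3).$$

**(b)** *Fix an integer $k\ge1$ and a real number $0<\alpha<1/(k+1)$. As $d\to\infty$, uniformly for $n\le d^\alpha$,*
$$m_0(d,n)\le\Big(\frac1{2k}+o(1)\Big)d^2 .$$
*In particular, $m_0(d,n)=o(d^2)$ whenever $n=d^{o(1)}$.*

**(c)** *For every $n$, we have $m_0(d,n)\le(d-1)^2$.*

Parts (a) and (b) are the main results. Part (c) is a small sharpening of [O], by its method. I do not obtain a subquadratic bound that is uniform in $n$, and the constants are not optimized.

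By complete reducibility, $\operatorname{Sym}^d(\operatorname{Sym}^mV)$ embeds in $\operatorname{Sym}^m(\operatorname{Sym}^dV)$ when $m\ge m_0(d,n)$. Thus, once $m$ reaches the bounds in Theorem 1, Foulkes' conjectured inequality of multiplicities holds for all partitions with at most $n+1$ rows.

We also sharpen the regularity theorem of [RSW]. For an integer $a\ge1$, let $\tau(a)$ be the least $t\ge0$ with $\binom{n+t}{n}\ge a$. Write $\ell(\lambda)$ for the number of parts of $\lambda$.

**Theorem 2.** *Let $d\ge2$ and $\lambda\vdash d$. Then*
$$\operatorname{reg}M_\lambda=\begin{cases}(d-1)n-\tau(\ell(\lambda)),& n\text{ even},\\ (d-1)n-\tau(\lambda_1),& n\text{ odd}.\end{cases}$$
*Moreover, $\operatorname{reg}S=\max\{\operatorname{reg}M_{(d)},\,m_0(d,n)\}$. Hence the bounds of Theorem 1(a) also bound $\operatorname{reg}S$.*

The proof of Theorem 1(a) and (b) has three steps. We first show that a functional on $B_m/S_m$ must have large weight transverse to any pencil of linear forms (§3). This lets us remove many tensor factors in one inductive step (§4). An average over the unitary group then shows that the functional is zero (§5).

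## 2. Equations and a spanning lemma

Call a form in $\operatorname{Sym}V$ *split* if it is a product of elements of $V$. The space $B_1$ is spanned by the tensors $v^{\otimes d}$. So $S_m$ is spanned by the tensors $P^{\otimes d}$ with $P$ split of degree $m$.

A **$(d,m)$-equation** is a symmetric $d$-linear form $T$ on $\operatorname{Sym}^mV$ such that $T(P,\dots,P)=0$ for all split $P$. Thus $S_m=B_m$ if and only if every $(d,m)$-equation is zero. The space of $(d,m)$-equations is stable under $\mathrm{GL}(V)$. It is zero for $d=0$, where $T$ is a scalar, and for $d=1$, since powers span $\operatorname{Sym}^mV$.

For vector variables $x,t\in V$, write $t\cdot\partial_x=\sum_i t_i\,\partial/\partial x_i$. The operators $t\cdot\partial_x$ and $x\cdot\partial_t$ generate an action of $\mathfrak{sl}_2$ that preserves total degree. The theory of finite-dimensional $\mathfrak{sl}_2$-modules gives
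$$(t\cdot\partial_x)^j\text{ is injective on polynomials of bidegree }(p,q)\text{ in }(x,t)\text{ if }p-q\ge j. \tag{1}$$
This remains true when the polynomials involve further variables. The case $j=1$ underlies Ikenmeyer's proof [I] of McKay's theorem, and the next lemma is a variant of that argument.

**Lemma 3.** *Let $1\le j\le d$, $e\ge d-1$ and $p\ge0$. As $Q$ ranges over split forms of degree $p$, the two families*
$$g_1Q\otimes\dots\otimes g_jQ\otimes Q^{\otimes(d-j)}\qquad(g_i\in\operatorname{Sym}^eV),$$
$$h_1\otimes\dots\otimes h_j\otimes Q^{\otimes(d-j)}\qquad(h_i\in\operatorname{Sym}^{e+p}V)$$
*have the same span.*

*Proof.* We multiply subspaces in the ring $(\operatorname{Sym}V)^{\otimes d}$. Let $V_i$ be the copy of $V$ in the $i$-th factor. Let $K_i$ be the span of the tensors $1^{\otimes i}\otimes t^{\otimes(d-i)}$ with $t\in V$.

A functional on $V_i^{e+1}K_i\cong\operatorname{Sym}^{e+1}V\otimes\operatorname{Sym}^{d-i}V$ corresponds to the polynomial $F(x,t)$ giving its value on $x^{e+1}\otimes t^{d-i}$. The subspace $V_i^eK_{i-1}$ is spanned by the tensors $x^et\otimes t^{d-i}$. So the functional kills this subspace exactly when $(t\cdot\partial_x)F=0$, which forces $F=0$ by (1). Hence $V_i^eK_{i-1}=V_i^{e+1}K_i$.

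Put $E=V_1\cdots V_j$. Taking $i=1,\dots,j$ in turn gives $E^eK_0=E^{e+1}K_j$ for every $e\ge d-1$. Iterating gives $E^eK_0^p=E^{e+p}K_j^p$, which is the assertion. ∎

### Proof of Theorem 1(c)

The idea of freeing one argument by varying a factor $t^{d-1}$ is from [O]. We use induction on $d$, starting from $d=1$. Let $r=d-1\ge1$ and $m\ge r^2$, and let $T$ be a $(d,m)$-equation.

If $Q$ is split of degree $m-r$ and $t,y\in V$, then $(t^r+\varepsilon y^r)Q$ is split. Differentiating at $\varepsilon=0$ gives $T(y^rQ,t^rQ,\dots,t^rQ)=0$. By Lemma 3 with $j=1$ and $e=r$,
$$T(h,t^rQ,\dots,t^rQ)=0\quad\text{for all }h\in\operatorname{Sym}^mV.$$
So $T(h,t^r\,\cdot\,,\dots,t^r\,\cdot\,)$ is an $(r,m-r)$-equation. Since $m-r\ge(r-1)^2$, it is zero by induction.

Therefore $F=T(h,x_1^m,\dots,x_r^m)$ is killed by $\prod_{i=1}^r(t\cdot\partial_{x_i})^r$. The $i$-th factor acts on a polynomial of bidegree $(m,(i-1)r)$ in $(x_i,t)$, and $m-(i-1)r\ge r$. By (1), $F=0$. Hence $T=0$. ∎

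## 3. Equations have large weight

In §§3–6 assume $n\ge2$, and fix a decomposition $V=L\oplus W$ with $\dim L=2$. Monomials are taken in a basis adapted to this decomposition. The *weight* of a monomial is its degree in $W$, and weights add in tensor products.

A multilinear form is *homogeneous of weight $M$* if it kills all tensor products of monomials of total weight different from $M$. Scaling $W$ preserves split forms. So the homogeneous components of an equation are equations.

For $k\ge1$, put
$$\Lambda_k=\#\{w\in\mathbf Z_{\ge0}^{\,n-1}:|w|<k\}=\binom{k+n-2}{n-1}\le\min\{k^{n-1},\,n^{k-1}\},$$
where $|w|$ is the sum of the coordinates of $w$.

**Proposition 4.** *If a nonzero $(d,m)$-equation is homogeneous of weight $M$, then*
$$M\ge k\,(m-5d\Lambda_k)\qquad\text{for every integer }k\ge1.$$

*Proof.* Among the nonzero homogeneous $(d',m)$-equations with $d'\le d$ and weight at most $M$, choose $T$ with $d'$ minimal. The inequality for $T$ implies the required one. So we rename its degree $d$ and its weight $M$. Then $d\ge2$. Put $r=d-1$.

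**Step 1: a nonzero derivative.** For $y,v_1,\dots,v_m\in V$ and $0\le\ell\le m$, set $P=v_1\cdots v_m$ and
$$F_\ell(y;v_1,\dots,v_m)=T(y^\ell v_{\ell+1}\cdots v_m,\,P,\dots,P).$$
We have $F_0=0$. Differentiating $F_0$ with respect to $v_1$ in the direction $y$ gives $F_1=0$.

For some monomial $g$, the $r$-linear form $T(g,\cdot,\dots,\cdot)$ is nonzero. It is homogeneous of weight at most $M$, so by minimality it is not an equation. Since the powers $y^m$ span $\operatorname{Sym}^mV$, it follows that $F_m\ne0$.

Let $\ell\ge2$ be least with $F_\ell\ne0$, and write $F=F_\ell$. This polynomial has degree $\ell$ in $y$ and degree $r$ in each of $v_1,v_2$. Its total degree in the $W$-coordinates of all its arguments is $M$. Moreover,
$$(v_1\cdot\partial_y)F=(v_2\cdot\partial_y)F=0, \tag{2}$$
because each of these expressions is $\ell F_{\ell-1}$ with its arguments permuted. By (1) and (2), $\ell\le r$.

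**Step 2: the leading term along a diagonal.** Substitute $v_1=x+\delta$ and $v_2=x$ in $F$. Let
$$G(y,\delta,x,v_3,\dots,v_m)\ne0$$
be the homogeneous component of lowest degree in $\delta$, and call that degree $\nu$. Then $G$ has degree $2r-\nu$ in $x$.

By (2), $(\delta\cdot\partial_y)G=0$. If $\nu=0$, this says that $G$ is independent of $y$. That is impossible, since $G$ is homogeneous of degree $\ell\ge 2$ in $y$. Hence $\nu\ge1$.

We claim that
$$G|_{v_i=x}=0\qquad\text{for every }i>\ell. \tag{3}$$
Fix such an $i$, and write $\Phi(a,b;c)$ for $F$ evaluated at $(v_1,v_2,v_i)=(a,b,c)$. Then
$$\Phi(a,b;c)=T(c\,y^\ell Q',\,abc\,Q,\dots,abc\,Q),$$
where $Q$ and $Q'$ are products of the remaining vectors. The last $r$ arguments are symmetric in $a,b,c$. Since $(x-\delta)+(x+\delta)=2x$, linearity in the first argument gives
$$\Phi(x+\delta,x;\,x-\delta)+\Phi(x,x-\delta;\,x+\delta)=2\,\Phi(x+\delta,x-\delta;\,x).$$
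In these three terms, $v_1-v_2$ equals $\delta$, $\delta$ and $2\delta$ respectively. Comparing components of degree $\nu$ in $\delta$ gives
$$2\,G|_{v_i=x}=2^{\nu+1}G|_{v_i=x}.$$
As $\nu\ge1$, this proves (3).

Choose a basis $b_0,b_1$ of $L$. Restrict $x,v_{\ell+1},\dots,v_m$ to the affine hyperplane $\{b_0+zb_1+w: z\in\mathbf C,\ w\in W\}$. Since $G$ is homogeneous in each of these vectors, it stays nonzero. Give the remaining variables general constant values.

With $p=m-\ell\ge m-r$, we obtain a nonzero polynomial $H(\xi_0,\xi_1,\dots,\xi_p)$ in points $\xi_i=(z_i,w_i)\in\mathbf C\times W$, where $\xi_0$ corresponds to $x$. It has three properties:

* **(i)** $H$ has degree at most $2r$ in $\xi_0$.
* **(ii)** $H=0$ whenever $\xi_0=\xi_i$ for some $i\ge1$.
* **(iii)** $H$ has total degree at most $M$ in $w_0,\dots,w_p$.

**Step 3: $H$ vanishes whenever $4r+1$ of the vectors $w_1,\dots,w_p$ coincide.** Put $q=4r+1$. Suppose, after renumbering, that $H$ is nonzero at a point with $w_1=\dots=w_q$. Fix $\xi_i$ for $i>q$ at its value there. Translating $w_0,\dots,w_q$ by a common vector, we may assume that the common value is $0$.

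The resulting polynomial in $\xi_0,\dots,\xi_q$ has a monomial that does not involve $w_1,\dots,w_q$. By (i), it therefore has a nonzero component $H'$ that is homogeneous in $(w_0,\dots,w_q)$ of degree at most $2r$. This component satisfies (i). It also satisfies (ii) for $i\le q$, because the locus $\xi_0=\xi_i$ is stable under scaling all the $w$'s.

Write $H'$ in the variables $z_0,\dots,z_q$, $w_0$, and $w_i-w_0$ for $1\le i\le q$. Choose a monomial that occurs. It involves at most $2r$ of the vectors $w_i-w_0$. Set all the other vectors $w_i-w_0$ equal to zero; there are at least $2r+1$ of them.

The result is a nonzero polynomial. By (ii), it is divisible by $z_0-z_i$ for at least $2r+1$ indices $i$. This contradicts (i).

**Step 4: counting lattice points.** A nonzero polynomial of degree at most $M$ in variables $t_i$ is nonzero at some nonnegative integer point with coordinate sum at most $M$. To see this, expand it in the basis $\prod_i\binom{t_i}{a_i}$ and evaluate it at a componentwise minimal $a$ with nonzero coefficient.

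Give $z_0,\dots,z_p,w_0$ general values and apply this fact to $H$, using (iii). We obtain $w_1,\dots,w_p\in\mathbf Z_{\ge0}^{\,n-1}$ with $\sum|w_i|\le M$ at which $H\ne0$.

By Step 3, no lattice point occurs more than $4r$ times among the $w_i$. So at most $4r\Lambda_k$ of them have $|w_i|<k$. Hence
$$M\ge k(p-4r\Lambda_k)\ge k(m-r-4r\Lambda_k)\ge k(m-5d\Lambda_k).\qquad ∎$$

For $n=2$, Step 4 is the Turán-type degree bound familiar from Li and Li [LL].

## 4. Removing many arguments at once

Let $I\subset\operatorname{Sym}V$ be the ideal generated by $L$. Call a pair $(j,\kappa)$ of positive integers **$d$-admissible** if
$$\kappa\ge \frac{jd}{k}+5d\Lambda_k\quad\text{for some integer }k\ge1.$$
Such a pair has $\kappa\ge d$, and it is $d'$-admissible for every $d'\le d$. By Proposition 4, every $(d,\kappa)$-equation then kills all tensors of weight less than $jd$.

**Lemma 5.** *Let $(j,\kappa)$ be $d$-admissible, with $j\le d$ and $\kappa\le m$. Let $T$ be a $(d,m)$-equation. For $f_1,\dots,f_j\in(I^\kappa)_m$ and $u\in\operatorname{Sym}^\kappa L$, the form*
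$$T(f_1,\dots,f_j,\,u\,\cdot\,,\dots,u\,\cdot\,)$$
*is a $(d-j,m-\kappa)$-equation.*

*Proof.* Let $Q$ be split of degree $m-\kappa$. Then $T(Q\,\cdot\,,\dots,Q\,\cdot\,)$ is a $(d,\kappa)$-equation.

Put $e=d-1$, and take $u_i\in\operatorname{Sym}^{\kappa-e}L$ and $g_i\in\operatorname{Sym}^eV$. All components of $u_1g_1\otimes\dots\otimes u_jg_j\otimes u^{\otimes(d-j)}$ have weight at most $je<jd$. Thus
$$T(u_1g_1Q,\dots,u_jg_jQ,\,uQ,\dots,uQ)=0.$$
Keep $u$ and the $u_i$ fixed, and let $Q$ and the $g_i$ vary. Lemma 3 gives
$$T(u_1h_1,\dots,u_jh_j,\,uQ,\dots,uQ)=0$$
for all $h_i\in\operatorname{Sym}^{m-\kappa+e}V$ and all split $Q$. The products $u_ih_i$ span $(I^{\kappa-e})_m$, which contains $(I^\kappa)_m$. ∎

We now iterate. Take $d$-admissible pairs $(j_1,\kappa_1),\dots,(j_s,\kappa_s)$ with $J=j_1+\dots+j_s\le d$. Put
$$N_i=1+j_1+\dots+j_{i-1}\quad(1\le i\le s+1),$$
$$\sigma_i=\kappa_1+\dots+\kappa_i\quad(0\le i\le s),\qquad \sigma_{s+1}=\sigma_s+d.$$
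We will assume that
$$m\ge\sigma_s,\ \text{ and every }(d-J,\,m-\sigma_s)\text{-equation is zero.} \tag{4}$$
The second condition is automatic when $J=d$.

**Lemma 6.** *Assume (4), and let $T$ be a $(d,m)$-equation. Suppose $f_1,\dots,f_d\in\operatorname{Sym}^mV$ satisfy $f_a\in I^{\sigma_i}$ whenever $a\ge N_i$, for $1\le i\le s+1$. Then $T(f_1,\dots,f_d)=0$.*

*Proof.* We use induction on $s$. If $s=0$, then (4) says that $T=0$.

Let $s\ge1$, and fix $f_1,\dots,f_{j_1}\in (I^{\kappa_1})_m$. If $j_1=d$, Lemma 5 finishes the proof. Otherwise, for $a>j_1$ let $c_a=\max\{\sigma_i:N_i\le a\}$. Then $c_a-\kappa_1\ge d$.

Apply the induction hypothesis to the equation supplied by Lemma 5, using the remaining $s-1$ pairs. It gives
$$T(f_1,\dots,f_{j_1},\,uf'_{j_1+1},\dots,uf'_d)=0$$
for all $u\in\operatorname{Sym}^{\kappa_1}L$ and all $f'_a\in(I^{c_a-\kappa_1})_{m-\kappa_1}$.

Now use Lemma 3 for the space $L$, with $d-j_1$ tensor factors and $j=d-j_1$. It shows that the tensors $\bigotimes_{a>j_1}ug_a$, with $g_a\in\operatorname{Sym}^dL$ and $u\in\operatorname{Sym}^{\kappa_1}L$, span $(\operatorname{Sym}^{d+\kappa_1}L)^{\otimes(d-j_1)}$. Since $c_a-\kappa_1\ge d$, the tensors $\bigotimes_{a>j_1}uf'_a$ therefore span $\bigotimes_{a>j_1}(I^{c_a})_m$. ∎

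## 5. Averaging over pencils

**Proposition 7.** *Assume (4) and*
$$m^2>n^2d\sum_{i=1}^{s+1}\frac{\sigma_i^2}{N_i}. \tag{5}$$
*Then every $(d,m)$-equation is zero.*

*Proof.* Give $V$ the Hermitian inner product for which our adapted basis is orthonormal. Monomials are orthogonal for the induced unitarily invariant inner product on $\operatorname{Sym}^mV$.

For an integer $\sigma\ge1$, let $\pi_\sigma$ be the orthogonal projection onto the span of the monomials of $L$-degree less than $\sigma$. By Schur's lemma, the average of $g\pi_\sigma g^{-1}$ over the unitary group of $V$ is a scalar $\rho_\sigma$. There are at most $(c+1)\binom{m+n-2}{n-2}$ monomials of $L$-degree $c$. Taking traces gives
$$\rho_\sigma\le\binom{\sigma+1}{2}\frac{\binom{m+n-2}{n-2}}{\binom{m+n}{n}}
=\binom{\sigma+1}{2}\frac{n(n-1)}{(m+n)(m+n-1)}\le\frac{n^2\sigma^2}{m^2}.$$

On $(\operatorname{Sym}^mV)^{\otimes d}$, consider the operator
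$$Z=\sum_{i=1}^{s+1}\frac1{N_i}\sum_{a=1}^d\pi_{\sigma_i}^{(a)},$$
where the superscript indicates the tensor factor acted on. A tensor product of monomials of $L$-degrees $c_1,\dots,c_d$ is an eigenvector of $Z$, with eigenvalue
$$\sum_{i=1}^{s+1}\frac{\#\{a:c_a<\sigma_i\}}{N_i}.$$

Suppose this eigenvalue is less than $1$. Then for each $i$, at most $N_i-1$ of the $c_a$ are less than $\sigma_i$. After sorting so that $c_1\le\dots\le c_d$, we have $c_a\ge\sigma_i$ whenever $a\ge N_i$. By Lemma 6 and symmetry, every $(d,m)$-equation kills this tensor.

Let $\eta\in(\operatorname{Sym}^mV)^{\otimes d}$ represent a $(d,m)$-equation through the inner product. We have shown that $\eta$ is orthogonal to the eigenspaces of $Z$ with eigenvalue less than $1$. So $\langle Z\eta,\eta\rangle\ge\|\eta\|^2$.

For every unitary $g$, the vector $g^{-1}\eta$ also represents an equation, so it satisfies the same inequality. Averaging over $g$ gives
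$$\|\eta\|^2\le\|\eta\|^2\,d\sum_i\frac{\rho_{\sigma_i}}{N_i}\le\|\eta\|^2\,\frac{n^2d}{m^2}\sum_i\frac{\sigma_i^2}{N_i}.$$
By (5), $\eta=0$. ∎

## 6. Proof of Theorem 1(a) and (b)

**Part (a).** Put $\theta=1-1/n\ge1/2$, and choose $s$ with $2^{s-1}\le d<2^s$. Take
$$j_i=2^{i-1}\quad(i<s),\qquad j_s=d-2^{s-1}+1.$$
Then $J=d$. For $i\le s$ we have $j_i\le N_i=2^{i-1}$, and $N_{s+1}=d+1\le2^s$.

Put $\kappa_i=\lceil7dN_i^\theta\rceil\le8dN_i^\theta$. With $k=\lfloor N_i^{1/n}\rfloor\ge\frac12N_i^{1/n}$, we have
$$\frac{j_id}{k}+5d\Lambda_k\le2dN_i^\theta+5dk^{n-1}\le7dN_i^\theta.$$
So every pair $(j_i,\kappa_i)$ is $d$-admissible.

Since $8/(1-2^{-1/2})<28$, summing a geometric series gives $\sigma_i\le28dN_i^\theta$ for $i\le s$. In particular, $\sigma_s\le28d^{2-1/n}$. It also follows that $\sigma_i\le29dN_i^\theta$ for all $i\le s+1$. Thus the right side of (5) is at most
$$29^2n^2d^3\sum_{i=0}^{s}2^{i(1-2/n)}.$$

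If $n=2$, the sum equals $s+1\le\log_2(4d)$. Then (4) and (5) hold for $m>58\,d^{3/2}\sqrt{\log_2(4d)}$.

If $n\ge3$, the sum is at most
$$\frac{(2d)^{1-2/n}}{1-2^{-1/3}}\le10\,d^{1-2/n}.$$
Then (4) and (5) hold for $m\ge92\,n\,d^{2-1/n}$.

Proposition 7 gives the stated bounds in both cases. ∎

**Part (b).** The case $n=1$ is Hermite reciprocity, so let $n\ge2$. Fix $s\ge1$ and put $J=2^s-1$. For $d\ge J$, take
$$j_i=2^{i-1},\qquad \kappa_i=\min\{6j_id,\ \lceil j_id/k\rceil+5d\Lambda_k\}\qquad(1\le i\le s).$$
Both entries of the minimum give $d$-admissible pairs; for the first, use $\Lambda_1=1$.

For all $i\le s+1$, we have $N_i=2^{i-1}$ and $\sigma_i\le12dN_i$. Hence
$$\sum_{i=1}^{s+1}\frac{\sigma_i^2}{N_i}\le144d^2(2J+1)<21^2d^2J.$$
Also $\sigma_s\le d(J/k+6s\Lambda_k)$. Proposition 7 therefore gives
$$m_0(d,n)\le\max\Big\{m_0(d-J,n)+d\Big(\frac Jk+6s\Lambda_k\Big),\ \ 22\,n\,d^{3/2}\sqrt J\Big\},$$
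where $m_0(0,n)=m_0(1,n)=0$.

Iterate with $J$ fixed until the first argument of $m_0$ is less than $J$. By part (c), the remaining value of $m_0$ is at most $J^2\le22nd^{3/2}\sqrt J$. The sum of the positive terms $d+(d-J)+(d-2J)+\cdots$ is at most $d+d^2/(2J)$. We obtain
$$m_0(d,n)\le22\,n\,d^{3/2}\sqrt J+\Big(\frac1k+\frac{6s\Lambda_k}{J}\Big)\Big(\frac{d^2}2+dJ\Big). \tag{6}$$

Since $\alpha<1/(k+1)$, we can choose $\beta$ with $(k-1)\alpha<\beta<1-2\alpha$. Take $s=\lceil\beta\log_2d\rceil$, so that $J$ has order $d^\beta$. Uniformly for $n\le d^\alpha$, we then have
$$J=o(d),\qquad n\sqrt J=o(\sqrt d),\qquad s\Lambda_k\le sn^{k-1}=o(J).$$
Substituting these in (6) proves (b). ∎

## 7. Proof of Theorem 2

We use the following results of [RSW, §3]. Each $M_\lambda$ is a Cohen–Macaulay $R$-module of dimension $dn+1$, and it is the multiplicity space of the irreducible $\mathfrak S_d$-representation $\lambda$ in $A$. Write $M^\vee=\operatorname{Ext}^c_R(M,\omega_R)$, where $c=\dim R-dn-1$. Then
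$$A^\vee\cong A(-n-1)\otimes\operatorname{sgn}^{\otimes n}$$
as graded $\mathfrak S_d$-equivariant $R$-modules.

Consequently $M_\lambda^\vee\cong M_\mu(-n-1)$, where $\mu=\lambda$ for even $n$ and $\mu$ is the transpose of $\lambda$ for odd $n$.

The space $(M_\mu)_t=\mathbf S_\mu(\operatorname{Sym}^tV)$ is nonzero exactly when $\binom{n+t}{n}\ge\ell(\mu)$. So the lowest nonzero degree of $M_\lambda^\vee$ is $n+1+\tau(\ell(\mu))$. Local duality gives
$$\operatorname{reg}M_\lambda=dn+1-\big(n+1+\tau(\ell(\mu))\big)=(d-1)n-\tau(\ell(\mu)).$$

Finally, $B/S$ has finite length, and $B=M_{(d)}$ has depth $dn+1\ge2$. The local cohomology sequence of $0\to S\to B\to B/S\to0$ gives
$$H^0_{\mathfrak m}(S)=0,\qquad H^1_{\mathfrak m}(S)\cong B/S,\qquad H^i_{\mathfrak m}(S)\cong H^i_{\mathfrak m}(B)\quad(i\ge2).$$
If $B/S\ne0$, its top degree is $m_0(d,n)-1$; otherwise $m_0(d,n)=0$. In both cases $\operatorname{reg}S=\max\{\operatorname{reg}B,\,m_0(d,n)\}$. The bounds in Theorem 1(a) exceed $(d-1)n$, so they bound $\operatorname{reg}S$. ∎
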